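\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\oi}{[0,1]}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\ebf}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Luk}{\L ukasiewicz}
\newcommand{\newword}[1]{\textsl{#1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\size}[1]{\lVert#1\rVert}

\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Int}{int}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

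\sloppy

\title[A normal subgroup theorem]{A normal subgroup theorem for the\\
automorphisms of free MV-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The automorphisms of the free MV-algebra $\Free_n$ act on the $n$-cube as piecewise-linear homeomorphisms with integer coefficients. They preserve the Lebesgue measure and the denominators of rational points. Those which are trivial near the boundary and near the points of denominator at most $d$ form a normal subgroup, the principal congruence subgroup of level $d$. We prove that, for $n\ge3$, every nontrivial normal subgroup of $\Aut\Free_n$ contains the second derived subgroup of a principal congruence subgroup. As a consequence, the group of automorphisms that are trivial near the boundary has a solvable congruence kernel. As for the arithmetic groups $\SL_n\Zbb$, the case $n=2$ is an exception. The proof rests on a squeezing theorem and a fragmentation theorem for homeomorphisms with integer coefficients.
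\end{abstract}

\keywords{MV-algebras, automorphism group, normal subgroups, congruence subgroup problem, piecewise-linear homeomorphisms}

\thanks{\emph{2020 Math.~Subj.~Class.}: 06D35; 57S05; 20H05}

\maketitle

\section{Preliminaries}

A \newword{$\Zbb$-function} on a subset of $\Rbb^k$ is a continuous real function which is, locally, made of finitely many affine pieces with integer coefficients. The $\Zbb$-functions from $\oi^n$ to $\oi$, with $f\oplus g=(f+g)\land1$ and $\neg f=1-f$, form the free MV-algebra $\Free_n$, that is, the Lindenbaum algebra of \Luk\ logic in $n$ variables~\cite{CDM}. A \newword{$\Zbb$-homeomorphism} is a homeomorphism whose components, and those of its inverse, are $\Zbb$-functions. We identify $\Aut\Free_n$ with the group $\Mcal_n$ of all $\Zbb$-homeomorphisms of $\oi^n$ onto itself, also called \newword{McNaughton homeomorphisms}~\cite{DGP}, \cite{invariant}.

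The \newword{denominator} $\den(p)$ of $p\in\Qbb^k$ is the least $e\ge1$ such that $ep\in\Zbb^k$. We write $A_e$ and $A_{\le d}$ for the sets of points of $\Rbb^n$ having denominator $e$ and at most $d$, respectively. Every $\Zbb$-homeomorphism between open subsets of $\Rbb^n$ preserves denominators and the Lebesgue measure $\lambda$.

Let $u\in\Zbb^n$ be primitive. A line of direction $u$ is a point of $\Rbb^n/\Rbb u$, which we identify with $\Rbb^{n-1}$ by means of a basis of $\Zbb^n/\Zbb u$. The \newword{index} of the line is the denominator of this point, or $\infty$ if the point is irrational. It divides the denominator of each rational point of the line. A rational point $p$ is \newword{$u$-regular} if $p+\Rbb u$ has index $\den(p)$. If $f$ is a $\Zbb$-function on $\Rbb^n/\Rbb u$, the \newword{shear} $x\mapsto x+f(x)u$ is a $\Zbb$-homeomorphism of $\Rbb^n$.

We shall construct $\Zbb$-functions by the following standard patching argument.

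\begin{lemma}\label{patch}
Let $X\subset\Rbb^k$ be compact, and let an interval $I_x$ be given for each $x\in X$. Call a $\Zbb$-function $f$ on an open set $O$ admissible if $f(x)\in I_x$ for all $x\in X\cap O$. If the domains of the admissible functions cover $X$, then there is an admissible function on $\Rbb^k$. It can be chosen to agree with a given admissible function near a given compact subset of the domain of the latter.
\end{lemma}
\begin{proof}
Let $g$ and $f$ be $\Zbb$-functions on $\Rbb^k$ and on $O$, and let $X'\subset O$ be compact. By covering $X'$ with rational boxes we find a $\Zbb$-function $\chi\ge0$ which is positive on $X'$ and has compact support in $O$. For a large integer $M$, the function
$$
g+\bigl(((f-g)\land M\chi)\lor(-M\chi)\bigr)
$$
equals $f$ near $X'$, lies between $f$ and $g$, and extends by $g$ outside $O$. Start from $g=0$ and repeat this operation with finitely many admissible $f$ and sets $X'$ covering $X$, treating the prescribed function last.
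\end{proof}

The values at $x$ of the integer affine functions fill $\den(x)^{-1}\Zbb$ if $x$ is rational, and are dense otherwise. Thus, in approximating a continuous function within $\delta$, only the finitely many points of denominator at most $1/\delta$ require attention.

Unless otherwise stated, $n\ge3$. Polyhedra need not be rational, and a \newword{ball} is a closed piecewise-linear (PL) $n$-ball in $\Rbb^n$; see~\cite{RS} for regular neighborhoods and collapses. Simply connected sets are understood to be connected. Since $n\ge3$, deleting finitely many polygonal arcs does not disconnect an open set, and deleting finitely many disjoint balls and points contained in it preserves connectedness and simple connectedness. The Mayer--Vietoris sequence gives the following fact.
\begin{itemize}
\item[(MV)] If $U$ is open and simply connected, $K$ is closed in $U$, and $U\setminus K$ is connected, then $V\setminus K$ is connected for every connected open $V$ with $K\subseteq V\subseteq U$.
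\end{itemize}

\section{The main result}

Put $\Omega=(0,1)^n$ and $\Omega_d=\Omega\setminus A_{\le d}$. For $U\subseteq\Rbb^n$ open, let $G(U)$ be the group of $\Zbb$-homeomorphisms of $\Rbb^n$ whose support is a compact subset of $U$. We regard $G(\Omega)$ as a subgroup of $\Mcal_n$. A map is \newword{trivial near} a set if it is the identity on a neighborhood of that set. Primes on groups denote derived subgroups, and $[a,b]=aba^{-1}b^{-1}$.

\begin{definition}
The \newword{principal congruence subgroup} of level $d$ is $\Gamma(d)=G(\Omega_d)$. The \newword{elementary subgroup} $E(d)\subseteq\Gamma(d)$ is generated by the elements whose support lies in a ball contained in $\Omega_d$.
\end{definition}

Both groups are normal in $\Mcal_n$, and $\bigcap_d\Gamma(d)$ is trivial. In algebraic terms, let $I_d$ be the ideal of those $f\in\Free_n$ that vanish near $\partial\Omega\cup A_{\le d}$. This ideal is characteristic, and $\Gamma(d)$ is the kernel of the reduction map $\Aut\Free_n\to\Aut(\Free_n/I_d)$. We shall prove that, up to a metabelian error, every proper quotient of $\Aut\Free_n$ comes from such a reduction.

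\begin{theorem}\label{main}
Let $n\ge3$.
\begin{itemize}
\item[(i)] Every nontrivial subgroup of $\Mcal_n$ which is normalized by $G(\Omega)$ contains $E(d)'$ for some $d$.
\item[(ii)] For every $d$, the quotient $\Gamma(d)/E(d)$ is abelian.
\end{itemize}
In particular, every nontrivial normal subgroup of $\Aut\Free_n$ contains $\Gamma(d)''$ for some $d$.
\end{theorem}

Let $\Delta(d)$ be the subgroup of $G(\Omega)$ that fixes $A_{\le d}$ pointwise; it has finite index. The congruence subgroup problem for $G(\Omega)$ asks for the size of the \newword{congruence kernel}, the kernel of the map from the profinite completion of $G(\Omega)$ to $\varprojlim G(\Omega)/\Delta(d)$.

\begin{corollary}\label{csp}
For $n\ge3$, every subgroup of finite index in $G(\Omega)$ contains $\Delta(d)'''$ for some $d$. Hence the congruence kernel is solvable, of derived length at most $3$.
\end{corollary}

The points of the cube whose denominator divides $e$ are the truth-value assignments of $(e+1)$-valued \Luk\ logic. The corollary thus says that every nonabelian composition factor of a finite quotient of $G(\Omega)$ already appears in the action on finitely many finite-valued logics.

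The hypothesis on $n$ cannot be dropped.

\begin{example}
Let $n=2$. In~\cite[\S3]{invariant} Panti constructs McNaughton homeomorphisms $R_k$ and $S_k$ that rotate each member of a family of concentric squares, respectively rhombi, by an angle depending on its radius. A high power of such a map fixes pointwise many closely spaced curves of the family. Keeping it between two consecutive ones, and replacing it by the identity elsewhere, we obtain a Dehn twist in $G(\Omega)$ supported in a thin annulus.

Choose a square and a rhombus of irrational radii, in the twisted regions, that cross in eight points. Choose $e$ so that each complementary region contains a point of $\Omega\cap A_{\le e}$, and let $N$ be the kernel of the map from $\Mcal_2$ to the extended mapping class group of $\Omega_e$. It is nontrivial, since it contains the twists about very small squares. Our two curves contain no rational points, so every $\Gamma(d)$ contains twists representing their two mapping classes. These classes generate a free group of rank two~\cite[Theorem~3.14]{FM}. Hence $N$ contains no term of the derived series of any $\Gamma(d)$.
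\end{example}

Earlier work on $\Mcal_n$ concerns mostly its dynamics. Panti showed that, for $n\ge2$, the only invariant probability vanishing on lower-dimensional rational polyhedra is $\lambda$~\cite{invariant}, and he constructed Bernoulli elements~\cite{bernoulli}. As an abstract group, $\Mcal_n$ was known to be residually finite~\cite{survey}; see also~\cite{DGP}, \cite{product}, and Greenberg's related planar geometry~\cite{greenberg}. We know of no previous restriction on its normal subgroups. The models for our statements are the theorems of Bass~\cite{bass}, Bass--Lazard--Serre~\cite{BLS} and Mennicke~\cite{mennicke} on $\SL_n\Zbb$. We do not know whether $\Gamma(d)''$ can be replaced by $\Gamma(d)'$, nor whether Theorem~\ref{main}(i) holds for $n=2$.

Our strategy is the classical one for transformation groups: factor every element into elements of small support, and apply the double commutator trick of Higman and Epstein~\cite{epstein}. For volume-preserving diffeomorphisms (Thurston, see~\cite{banyaga}) and homeomorphisms (Fathi~\cite{fathi}), the factorization uses the flexibility of isotopies and of measures. In $\Mcal_n$ there are no isotopies, and a point of denominator $e$ either stays fixed or moves by at least $1/e$. Consequently, an integer approximation to a small shear fails along finitely many lines. In \S\ref{belts} we evacuate segments of these lines by means of twists in thin solid tori. This leads to a squeezing theorem in \S\ref{squeezing}, from which we derive fragmentation in \S\ref{fragmentation}.

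\section{Sizes and reservoirs}

The \newword{size} of a bounded set $X\subset\Rbb^n$ is
$$
\size{X}=\sup_{e\ge1}\frac{\#(X\cap A_e)}{e^n}.
$$
Size is subadditive and invariant under $\Zbb$-homeomorphisms, and a set of size less than $d^{-n}$ misses $A_{\le d}$. Let $S(U,\eps)$ be the subgroup of $G(U)$ generated by the elements supported in a compact polyhedron $X\subset U$ with $\size{X}<\eps$ and $\Rbb^n\setminus X$ connected. We write $S(\eps)$ for $S(\Omega,\eps)$.

Cubes are closed, with sides parallel to the axes and of length at most $1$. A \newword{cluster} is a finite disjoint union of cubes.

\begin{lemma}\label{sizes}
Let $\eps>0$.
\begin{itemize}
\item[(i)] If $X$ is bounded and $\lambda(\partial X)=0$, then $\lambda(X)\le\size{X}$. If moreover $X$ is compact and $\size{X}<\eps$, then $X$ has a neighborhood of size less than $\eps$.
\item[(ii)] Let $O$ be open and connected, $O_1\subseteq O$ open and nonempty, and $R\subset O$ a cluster with $\size{R}<\eps$. Then $\chi R\subset O_1$ for some PL homeomorphism $\chi$ whose support is a compact subset of $O$ of size less than $\eps$.
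\item[(iii)] A compact polyhedron $X\subset\Omega$ with connected complement and $\size{X}<\eps$ lies in the interior of a ball $B\subset\Omega$ with $\size{B}<\eps$. In particular, $S(d^{-n})\subseteq E(d)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The set $X$ contains $(\lambda(X)+o(1))e^n$ points of $e^{-1}\Zbb^n$. For $e$ prime, all but boundedly many of them have denominator $e$, which gives the first claim. A polyhedral neighborhood of measure less than $\eps$ satisfies the required bound for all large $e$. Delete from it the finitely many points outside $X$ that have one of the remaining denominators.

(ii) Join an interior point of each cube to $O_1$ by disjoint polygonal arcs in $O$ containing no rational points. Shrink the cubes towards these points and move them along the arcs. This can be done in an arbitrarily small neighborhood of the union of $R$ and the arcs, so (i) applies.

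(iii) Choose a cluster $R\subset\Omega\setminus X$ with $\lambda(\Omega\setminus R)<\eps$. After adding small cubes about finitely many rational points, we have $\size{\Omega\setminus R}<\eps$. Let $B_0\subset\Omega$ be a cube with $X$ in its interior. By (MV) and (ii), a PL homeomorphism $\chi$ supported in $\Omega\setminus X$ moves $R$ off $B_0$. Take $B=\chi^{-1}B_0$.
\end{proof}

In the situation of (ii) we say that $\chi$ \newword{gathers} $R$ into $O_1$. It need not have integer coefficients, and serves only to change the shape of sets; note that $\size{\chi^{-1}X}<\size{X}+\eps$ for every $X$. By (i), every nonempty open set contains cubes of arbitrarily small size.

A cluster is a \newword{$(\theta,d)$-reservoir} if, for every $e>d$ and every primitive $u$, its interior contains at least $\theta e^n$ points which are $u$-regular and of denominator $e$. Its measure is then at least $\theta$.

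\begin{lemma}\label{reservoirs}
\begin{itemize}
\item[(i)] Every cluster $P$ is a $(\lambda(P)/2,d)$-reservoir for all large $d$.
\item[(ii)] Let $P$ be a $(\theta,d)$-reservoir and $X$ a compact polyhedron with $\size{X}\le\theta/4$. Then $\Int P\setminus(X\cup A_{\le d})$ contains a $(\theta/4,d)$-reservoir of measure less than $3\theta/4$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) We may assume that $P$ is a cube of side $r$. The interior of $eP$ contains at least $(er-1)^n$ integer vectors $a$. The point $a/e$ is $u$-regular of denominator $e$ unless $a\in\Zbb u+q\Zbb^n$ for some prime $q$ dividing $e$. The number of these exceptions is at most
$$
\sum_{q\mid e}q\Bigl(\frac{er}{q}+1\Bigr)^n\le(er)^n\sum_qq^{-2}+2^ne^{n-1}\log_2e,
$$
and the sum of $q^{-2}$ over all primes is less than $0.46$.

(ii) The open set $O=\Int P\setminus(X\cup A_{\le d})$ has measure at least $3\theta/4$. Take in it a cluster of measure strictly between $\theta/2$ and $3\theta/4$, with no rational boundary points. By (i) it has enough regular points for all large $e$. For each of the remaining $e>d$, add small cubes about all the points of $O\cap A_e$ not yet covered.
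\end{proof}

\section{Clearing a segment}\label{belts}

This section contains the arithmetic part of the proof. The map we construct is a twist, like those of~\cite[\S3]{invariant}, but it turns along a closed polygon that follows a prescribed route. Put $\eps_d=2d^{1-n}$.

\begin{lemma}\label{clear}
Let $d\ge2$, let $V$ be open, and let $K$ be closed in $V$, with $V\setminus K$ connected. Let $\Lambda$ be a closed segment with rational endpoints and length less than $1/3$, on a line of index $m>d$. Assume that:
\begin{itemize}
\item[(a)] $\Lambda\cap V$ is a half-open segment containing an endpoint $q$ of $\Lambda$, and $\Lambda\cap K$ is compact;
\item[(b)] for every $e>d$ and every primitive $u$, the set $V\setminus(K\cup\Lambda)$ contains at least $e$ points which are $u$-regular and of denominator $e$.
\end{itemize}
Then $gK\cap\Lambda=\emptyset$ for some $g\in S(V,\eps_d)$.
\end{lemma}
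\begin{proof}
Choose a rational $p\in\Lambda\cap V$, $p\ne q$, with $\Lambda\cap K\subset(p,q]$, and put $\Lambda_0=\Lambda\setminus(p,q]$. After an integer affine change of coordinates, the line is parametrized by
$$
t\mapsto(c+t\ebf_1,\,t)\in\Rbb^{n-1}\times\Rbb,\qquad c=\ebf_2/m,
$$
and $p,q$ correspond to rational parameters $t_0<t_1<t_0+1/3$. Put $J=[t_0,t_1]$. Parameters will range over $[t_0,t_0+1]$, with the endpoints identified. For rational $t$, let $e(t)=\operatorname{lcm}(m,\den(t))$ be the denominator of $(c,t)$. At most $e$ parameters have $e(t)=e$.

\smallskip
\emph{Step 1: the route.} The set $V\setminus(K\cup\Lambda)$ is connected. It has a compact path-connected subset $Z$ which still contains the number of points required in (b): take a cube, which suffices for large $e$ by Lemma~\ref{reservoirs}(i), and join finitely many points to it. Choose a path $\alpha$ from $q$ to $Z$ in $V\setminus\Lambda_0$, and a path $\beta$ from $Z$ to $p$ in $V\setminus K$. Fix $\delta>0$ so that the $\delta$-neighborhoods of $\alpha$, $Z$, $\beta$, in the sup norm, lie in $V\setminus\Lambda_0$, $V\setminus(K\cup\Lambda)$, $V\setminus K$, respectively. Fix $D>1/\delta$ such that
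\begin{equation}\label{count}
(\delta k-1)(2\delta\sqrt k-1)>mk\qquad\text{for all }k>D.
\end{equation}

\newword{Mark} the parameters $t\notin J$ with $\den(t)\le D$. Assign to them distinct \newword{sites} $x(t)\in Z$, with $x(t)$ an $\ebf_n$-regular point of denominator $e(t)$. Choose $t_2\in(t_1,t_0+1/3)$ and $t_3\in(t_0+5/6,t_0+1)$ so that all marked parameters lie between them. Let $\psi$ be a continuous loop which agrees on $J$ with the parametrization of the line, runs through $\alpha$ on $[t_1,t_2]$, stays in $Z$ on $[t_2,t_3]$, runs through $\beta$ on $[t_3,t_0+1]$, and has $\psi(t)=x(t)$ for all marked $t$.

\smallskip
\emph{Step 2: the solid torus.} We claim that there is a $\Zbb$-homeomorphism $\Phi$ from a neighborhood of $\{c\}\times\Rbb/\Zbb$ in the cylinder $\Rbb^{n-1}\times\Rbb/\Zbb$ onto an open subset of $\Rbb^n$, such that $\gamma(t)=\Phi(c,t)$ equals $\psi(t)$ on $J$ and is everywhere within $\delta$ of $\psi(t)$.

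Let $t$ be marked, with $k=\den(t)$, and let $\bar x(t)\in\Rbb^{n-1}$ be the projection of its site. By regularity, $\bar x(t)$ has denominator $e(t)$. Hence $c$ and $\bar x(t)$ have the same order $e(t)/k$ modulo $k^{-1}\Zbb^{n-1}$. Since $n-1\ge2$, a product of elementary matrices takes $c$ to $\bar x(t)$ modulo $k^{-1}\Zbb^{n-1}$. We realize each factor, at the relevant point of the fiber over $t$, by a shear of the cylinder which is trivial off the nearby fibers. Doing so for all marked $t$, we get a fiber-preserving $\Zbb$-homeomorphism $H$ of the cylinder, trivial over $J$. Write $H(c,t)=(P^0(t),t)$.

We follow $H$ by a map $(y,t)\mapsto(y+\varphi(t),t)$, where the components of $\varphi$ are periodic $\Zbb$-functions and $\varphi(t)=t\ebf_1$ on $J$. Put $P=P^0+\varphi$. The last coordinate will be changed afterwards, by a function of $y$.

For $i\ne2$, Lemma~\ref{patch} lets us choose $\varphi_i$ so that $\abs{P_i-\psi_i}<\delta$, with $P_i=\psi_i$ at the marked parameters. We may also make $P_1$ nowhere constant, by adding outside $J$ a \newword{sawtooth}
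$$
w(t)=M\min_{1\le j\le N}\operatorname{dist}(jt,\Zbb),\qquad N\gg M.
$$
Indeed, $w$ is a $\Zbb$-function whose slopes are at least $M$ in absolute value, it vanishes at all rationals of denominator at most $N$, and $w\le M/N$ by Dirichlet's theorem. Cut the circle, at rational points, into closed arcs $I_1=J,I_2,\dots,I_r$ on which $P_1$ is affine and nonconstant.

Next we mark, one at a time, the remaining $t\notin J$ for which $P_1(t)$ has denominator at most $r/\delta$. They are rational and finitely many. Consider one of them, with $k=\den(t)>D$. At least $2\delta k-1$ consecutive elements of $P^0_2(t)+k^{-1}\Zbb$ lie within $\delta$ of $\psi_2(t)$; these are the candidates for $P_2(t)$. Of two consecutive candidates, one has denominator at least $\sqrt k$. For such a candidate, at least $2\delta\sqrt k-1$ \newword{heights} $z\in t+\den(P(t))^{-1}\Zbb$ lie within $\delta$ of $\psi_n(t)$. Each resulting point $(P(t),z)$ is the image of $(c,t)$ under an integer affine automorphism, and so has denominator $e(t)$. By~\eqref{count} there are more than $e(t)$ such points. We can therefore assign to $t$ a site $x(t)$ among them, not on $[p,q]$ and different from all previous sites.

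Now choose $\varphi_2$ so that $\abs{P_2-\psi_2}<\delta$ and $P(t)=\bar x(t)$ for all marked $t$. Add to it, on $I_2,\dots,I_r$ in turn, small sawtooth functions vanishing at the endpoints and at the marked parameters. Take them so steep that $\abs{dP_2/dP_1}$ is larger on each arc than on all the preceding ones. Then $P$ is injective on each $I_j$, and the images of two arcs meet in finitely many points, all rational.

Finally, mark the remaining parameters outside $J$ which are endpoints of arcs or are mapped to multiple points of $P$. For these $\den(P(t))>r/\delta$, so at least $r$ heights are available, while at most $r-1$ other parameters share the value $P(t)$. Thus we can again assign sites that are distinct and not on $[p,q]$.

For every unmarked $t\notin J$, the point $P(t)$ is irrational or has denominator greater than $1/\delta$. Put $F_1=0$. By Lemma~\ref{patch}, applied to $P(I_j)$, there are $\Zbb$-functions $F_2,\dots,F_r$ on $\Rbb^{n-1}$ such that, for $t\in I_j$, the number $t+F_j(P(t))$ is within $\delta$ of $\psi_n(t)$, and is the height of $x(t)$ when $t$ is marked. We prescribe the same germ for consecutive $F_j$ at the image of their common endpoint, and the germ $-1$ for $F_r$ at $P(t_0+1)$. The maps
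$$
(y,t)\mapsto(y,\,t+F_j(y)),\qquad t\in I_j,
$$
then fit together to a local $\Zbb$-homeomorphism from a neighborhood of the graph of $P$ in the cylinder to $\Rbb^n$. Let $\Phi$ be the composite of our three maps. Since the sites are distinct and off $[p,q]$, the loop $\gamma$ is injective. Hence $\Phi$ is injective near $\{c\}\times\Rbb/\Zbb$, and the claim follows.

\smallskip
\emph{Step 3: the twist.} By the choice of $\delta$, the loop $\gamma$ lies in $V$, the set $T=\gamma^{-1}K$ is a compact subset of $(t_0,t_0+1/3)$, and $\gamma(T+[0,1/2])$ misses $\Lambda_0$. Let $h$ be a $\Zbb$-function on $\Rbb^{n-1}$, supported very near $c$, with
$$
0\le h\le h(c)=\lfloor m/2\rfloor/m\in[1/3,1/2].
$$
Transport $(y,t)\mapsto(y,t+h(y))$ by $\Phi$, and extend it by the identity to $g\in G(V)$. On the loop, $gK$ corresponds to $T+h(c)$, which misses $J$; thus $gK$ misses $[p,q]$. The set $gK\setminus K$ is as close as we like to $\gamma(T+[0,1/2])$, so $gK$ misses $\Lambda_0$ too.

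The loop has at most $e$ points of denominator $e$, and none if $e\le d$, so its size is less than $\eps_d$. A thin regular neighborhood of it has connected complement and, by Lemma~\ref{sizes}(i), size less than $\eps_d$. Hence we may take $g\in S(V,\eps_d)$.
\end{proof}

\section{Squeezing}\label{squeezing}

\begin{definition}\label{movable}
Let $U\subset\Rbb^n$ be bounded, open and simply connected. A set $K$, closed in $U$, is \newword{movable} if it has one of the following forms:
\begin{itemize}
\item[(a)] $K$ is a ball;
\item[(b)] $K=X\cap U$, where $X$ is a compact polyhedron that collapses to the subpolyhedron $X\setminus U$;
\item[(c)] $K$ is a finite disjoint union of polygonal arcs without their endpoints, and each arc has an end on a \newword{bulb}. By this we mean a point or a cube which is an isolated component of $\Rbb^n\setminus U$ and carries no other end.
\end{itemize}
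\end{definition}

Case (b) applies when $X$ is a ball and $X\setminus U$ is an $(n-1)$-ball in its boundary.

\begin{theorem}\label{squeeze}
Let $d\ge2$ and $d^{1-n}\le\theta/8$. Let $U$ be bounded, open, simply connected and disjoint from $A_{\le d}$, and let $K$ be movable in $U$, with $\size{K}\le\theta/8$. Let $W\subseteq U$ be a connected open set containing a $(\theta,d)$-reservoir, and assume that $K\setminus W$ is compact. Then $gK\subset W$ for some $g\in S(U,\eps_d)$.
\end{theorem}

The bound on $\size{K}$ does not depend on the shape of $K$, and this is essential in what follows. An embedding result of a similar kind, for discontinuous piecewise unimodular maps and up to a finite set, is~\cite[Proposition~4.2]{LTT}.

Write $\Diff_0(O)$ for the group of endpoints of compactly supported smooth isotopies of an open set $O$. We need two forms of Moser's theorem~\cite{moser}, \cite{banyaga}, for $O$ bounded and connected. Two smooth positive densities that equal $\lambda$ off a compact set and have the same mass differ by an element of $\Diff_0(O)$. Every volume-preserving element of $\Diff_0(O)$ is the endpoint of a compactly supported volume-preserving smooth isotopy.

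\begin{lemma}\label{smooth}
Let $K$ be movable in $U$, let $W\subseteq U$ be open and connected with $K\setminus W$ compact, and let $R\subset W\setminus K$ be a cluster with $\lambda(K)<\lambda(W\setminus R)$. Then $U\setminus K$ is connected, and there is a volume-preserving smooth isotopy $\phi_t$, compactly supported in $U\setminus R$, with $\phi_0$ the identity and $\phi_1K\subset W$.
\end{lemma}
\begin{proof}
Suppose that $X$ collapses to $X_0$, and let $O\supseteq X_0$ and $V\supseteq X\setminus X_0$ be open. Then some element of $\Diff_0(V)$ carries $X$ into $O$. Indeed, for an elementary simplicial collapse one flows along a cutoff of the constant field that points from the barycenter of the free face to the opposite vertex, and the general case follows by induction.

We first show that $U\setminus(R\cup K)$, and hence $U\setminus K$, is connected, and that $\phi K\subset W$ for some $\phi\in\Diff_0(U\setminus R)$. In case (a) this is clear. In case (b) the above remark lets us push $K$ off any path in $U\setminus R$ whose endpoints are not in $K$, keeping those endpoints fixed. This gives connectedness. To get $\phi$, take an open neighborhood $N\Subset U$ of $K\setminus W$, and use $V=(W\cup N)\setminus R$ and $O=\Rbb^n\setminus\overline N$.

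In case (c) connectedness is clear. Choose disjoint arcs in $W\setminus R$ agreeing with those of $K$ near the ends. As $U\setminus R$ is simply connected, the two systems are related by a compactly supported homotopy. For $n\ge4$ a generic homotopy is an isotopy. For $n=3$ it may involve finitely many crossings, which the light bulb trick~\cite{rolfsen} removes: instead of passing through an arc, a strand passes around that arc's bulb. (In a self-crossing we move the strand farther from the bulb.) The resulting isotopy is a sequence of moves across triangles, and we apply the remark to each move.

It remains to correct the volume. Since $\lambda(K)<\lambda(W\setminus R)$, there is a smooth positive density on $W\setminus R$ which equals $\phi_*\lambda$ near $\phi K$, equals $\lambda$ off a compact set, and has mass $\lambda(W\setminus R)$. By Moser's theorem, after composing $\phi$ with an element of $\Diff_0(W\setminus R)$ we may assume that it preserves volume near $K$. A second correction, supported in the connected set $U\setminus(R\cup K)$, makes it preserve volume everywhere.
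\end{proof}

We now fix the data of Theorem~\ref{squeeze}. By Lemma~\ref{reservoirs}(ii), $W\setminus K$ contains a $(\theta/4,d)$-reservoir $R^-$ of measure less than $3\theta/4$. Enlarge its cubes slightly to get a cluster $R\subset W\setminus K$, still of measure less than $3\theta/4$, with $R^-\subset\Int R$. Then $\lambda(W\setminus R)>\theta/4>\lambda(K)$, and Lemma~\ref{smooth} provides an isotopy $\phi_t$. We shall follow it by commutators of shears, an idea familiar from Anders\'en--Lempert theory~\cite{AL}.

A \newword{load} is a set $gK$ with $g\in G(U)$. It is closed in $U$, has finitely many components and connected complement in $U$, and has size at most $\theta/8$. A smooth function $\rho$ on $U$ \newword{holds} the load $L$ if $L\cup R$ lies in one component of $\{\rho<0\}$.

A \newword{frame} consists of linearly independent primitive vectors $u_1,\dots,u_n$ and open parallelepipeds $Y_0\Subset Y_1\Subset Y_2\Subset Y_3\Subset U\setminus R$, with rational vertices and edges parallel to the $u_i$. We require that $\overline Y_3$ have diameter less than $1/3$ and size less than $\eps_d$, and that it meet no line of direction $u_i$ and index at most $d$. Write $\partial_i$ for the derivative along $u_i$. We call $\rho$ \newword{transverse} to the frame if, for every $i$, we have $\partial_i\rho<0$ on $\overline Y_3$, and $\rho$ takes both signs on $\ell\cap Y_1$ for every line $\ell$ of direction $u_i$ meeting $\overline Y_0$. This is a $C^1$-open condition.

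\begin{lemma}\label{frames}
If $x\in U\setminus R$, $\rho(x)=0$ and $D\rho(x)\ne0$, then $\rho$ is transverse to a frame with $x\in Y_0$.
\end{lemma}
\begin{proof}
If $x$ is irrational, at most one line of finite index passes through it. If $\den(x)=e>d$, we may assume $x=\ebf_1/e$; then the lines through $x$ of direction $(ek_1,1,ek_3,\dots,ek_n)$, $k_i\in\Zbb$, all have index $e$. In either case, the primitive $u$ for which $x+\Rbb u$ has index greater than $d$ are not contained in the union of two linear hyperplanes. Hence there are $n$ independent ones outside $\ker D\rho(x)$, and we choose their signs so that $\partial_i\rho(x)<0$. The lines of direction $u_i$ and index at most $d$ form a closed set missing $x$. Now take $Y_3$ small, and $Y_0$ much smaller than $Y_1$.
\end{proof}

Take two vectors of a frame, say $u_1$ and $u_2$. Let $f,h\ge0$ be smooth functions with $\partial_1f=\partial_2h=0$, supported in $Y_0+\Rbb u_1$ and $Y_0+\Rbb u_2$, respectively. For small $\eta>0$ put
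$$
\alpha(x)=x+\eta f(x)u_1,\qquad\beta(x)=x+\eta h(x)u_2,\qquad\gamma_\eta=\alpha^{-1}\beta^{-1}\alpha\beta.
$$
Then $\gamma_\eta$ is supported within $O(\eta)$ of $Y_0$, and
\begin{equation}\label{bracket}
\gamma_\eta(x)=x+\eta^2Z(x)+O(\eta^3),\qquad Z=\partial_2(fh)\,u_1-\partial_1(fh)\,u_2.
\end{equation}

\begin{lemma}\label{local}
Fix a frame, $f$, $h$, and a transverse function $\rho^*$. The following is true for all small $\eta$ and all $\rho$ which are sufficiently $C^1$-close to $\rho^*$ near $\overline Y_3$. If $\rho$ holds a load $L$ and $\mu>0$, then $\rho\circ\gamma_\eta^{-1}-\mu$ holds $gL$ for some $g\in S(U,\eps_d)$.
\end{lemma}
\begin{proof}
Near $\overline Y_3$ put $\rho_1=\rho\circ\beta^{-1}$, $\rho_2=\rho_1\circ\alpha^{-1}$, $\rho_3=\rho_2\circ\beta$, so that $\rho_3\circ\alpha=\rho\circ\gamma_\eta^{-1}$. We may assume that all these functions are transverse. Choose $0<\nu<\mu$ with $\rho_1-\nu$ transverse. We shall construct integer shears
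$$
a(x)=x+\tilde f(x)u_1,\quad b(x)=x+\tilde h(x)u_2,\qquad0\le\tilde f\le\eta f,\quad0\le\tilde h\le\eta h.
$$
They move points by $O(\eta)$, so $a^{-1}b^{-1}ab$ is supported within $O(\eta)$ of $Y_0$. We take $\eta$ small compared with the gaps between the $Y_i$ and between $R^-$ and $\partial R$.

Let $V$ be the component of $\{\rho<0\}$ containing $L\cup R$, and let $\delta>0$ be small. Finitely many lines of direction $u_2$ and index at most $1/\delta$ meet $\overline Y_0$; let $\Lambda$ be the union of their intersections with $\overline Y_3$. Apply Lemma~\ref{clear} in turn to each of these segments that meets $V$, deleting the other segments from $V$. Hypothesis (a) follows from transversality, and the required connectedness from (MV). Hypothesis (b) holds because, outside any load, $R^-$ has at least $(\theta/4-\theta/8)e^n\ge e$ points of the required kind. We obtain $c_1\in S(V,\eps_d)$ with $c_1L\cap\Lambda=\emptyset$.

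Joining the components of $c_1L\cup R$ by paths in $V\setminus\Lambda$, we find a connected open set $V^*\subseteq V$ which contains them and whose closure misses $\Lambda$. By Lemma~\ref{patch} we can choose $\tilde h$ with $\eta h-\tilde h\le\delta$ outside an arbitrarily thin neighborhood of our lines, and hence on $V^*\cap Y_3$. If $\delta$ is small enough, it follows that $\rho_1<\nu$ on $bV^*\cap Y_2$.

Let $V_1$ be the component containing $bV^*$ of
$$
bV^*\cup\{y\in Y_2:\rho_1(y)<\nu\}\subseteq bU.
$$
We repeat the argument in $bU$, with the sets $V_1$, $bc_1L$ and $bR\supseteq R^-$, and with segments of direction $u_1$ cut out by $\overline Y_1$. Hypothesis (a) now follows from the transversality of $\rho_1-\nu$. We obtain $c_2\in S(V_1,\eps_d)$, a connected open set $V_1^*\subseteq V_1$ containing $c_2bc_1L\cup bR$, and a shear $a$ so close to $\alpha$ on $V_1^*\cap Y_1$ that $\rho_2\circ a<\mu$ there. Put
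$$
g=a^{-1}b^{-1}a\,c_2\,b\,c_1=(a^{-1}b^{-1}ab)(b^{-1}c_2b)\,c_1\in S(U,\eps_d).
$$

The connected set $a^{-1}b^{-1}aV_1^*$ contains $gL\cup R$. We must check that $\rho(\gamma_\eta^{-1}z)<\mu$ whenever $z=a^{-1}b^{-1}ay$ with $y\in V_1^*$. The maps $\alpha a^{-1}$ and $\beta b^{-1}$ move points by nonnegative multiples of $u_1$ and $u_2$, and therefore do not increase transverse functions. So, if $y\in Y_1$,
$$
\rho(\gamma_\eta^{-1}z)=\rho_3(\alpha a^{-1}b^{-1}ay)\le\rho_3(b^{-1}ay)=\rho_2(\beta b^{-1}ay)\le\rho_2(ay)<\mu.
$$
If $y\notin Y_1$, then $z=b^{-1}y$ and $\gamma_\eta$ fixes $z$. Either $z\in V^*$ and $\rho(z)<0$, or $y\in Y_2$ and $\rho(z)=\rho_1(\beta b^{-1}y)\le\rho_1(y)<\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{squeeze}]
The connected open set $\phi_1^{-1}W$ contains a connected set $C\supseteq K\cup R$ which is closed in $U$. Separate $C$ from $U\setminus\phi_1^{-1}W$ by a regular level of a smooth function. From a collar of that level we get a smooth $\rho_0$ on $U$ which is negative on $C$, has no critical points in $\rho_0^{-1}\oi$, and satisfies $\{\rho_0<1\}\subseteq\phi_1^{-1}W$. Put
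$$
\rho_t=\rho_0\circ\phi_t^{-1}-t,
$$
and call $t\in\oi$ \newword{good} if $\rho_t$ holds $gK$ for some $g\in S(U,\eps_d)$. Then $0$ is good, and we want $1$ to be good. It suffices to show that every $t$ has a neighborhood in which, whenever $t'\le t\le t''$ and $t'$ is good, so is $t''$.

Let $X$ be the vector field generating the isotopy at time $t$. Its contraction with the volume form is a closed $(n-1)$-form with compact support in $U\setminus R$. Since $H^{n-1}_c(U\setminus R)\simeq H_1(U\setminus R;\Rbb)=0$, this form has a compactly supported primitive $\omega$. By Lemma~\ref{frames}, the part of $\{\rho_t=0\}$ lying in the support of $\omega$ is covered by the sets $Y_0$ of finitely many frames to which $\rho_t$ is transverse. Apply a partition of unity to $\omega$. Near $\{\rho_t=0\}$, this writes $X$ as a finite sum of fields $\partial_jF\,u_i-\partial_iF\,u_j$, each $F$ being compactly supported in the set $Y_0$ of its frame.

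Such an $F$ is a $C^1$-limit of linear combinations of products of nonnegative bump functions of the $n$ frame coordinates. Each product has the form $fh$ of~\eqref{bracket}, and exchanging $i$ and $j$ changes the sign of the field. Hence there are commutators $\gamma_{1,\eta},\dots,\gamma_{k,\eta}$, with fields $Z_1,\dots,Z_k$, and a number $\nu>0$, such that
$$
\bigl\lvert\bigl(X-\textstyle\sum Z_i\bigr)\rho_t\bigr\rvert<1/2\quad\text{on }\{\abs{\rho_t}<\nu\}.
$$

Let $t'<t''$ be close to $t$, with $t'$ good, and put $\eta^2=t''-t'$ and $\tilde\rho=\rho_{t'}\circ\gamma_{1,\eta}^{-1}\circ\dots\circ\gamma_{k,\eta}^{-1}$. By $k$ applications of Lemma~\ref{local}, the function $\tilde\rho-\eta^2/4$ holds $gK$ for some $g\in S(U,\eps_d)$. Uniformly on $U$,
$$
\rho_{t''}-\tilde\rho=-\eta^2\bigl(1+\bigl(X-\textstyle\sum Z_i\bigr)\rho_t\bigr)+o(\eta^2).
$$
Thus $\rho_{t''}\le\tilde\rho-\eta^2/4$ where $\abs{\rho_t}<\nu$, while elsewhere both functions have the sign of $\rho_t$. So $\{\tilde\rho<\eta^2/4\}\subseteq\{\rho_{t''}<0\}$, and $t''$ is good.
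\end{proof}

\begin{corollary}\label{arcs}
Let $K$ be movable in $U\subseteq\Omega$ and contain no rational points. Let $W\subseteq U$ be nonempty, open and connected, with $K\setminus W$ compact. Then, for every $d$, some element of $E(d)\cap G(U)$ carries $K$ into $W$.
\end{corollary}
\begin{proof}
By Lemma~\ref{reservoirs} there is $\theta>0$ such that $W\setminus A_{\le D}$ contains a $(\theta,D)$-reservoir for all large $D$. Apply Theorem~\ref{squeeze} in $U\setminus A_{\le D}$, with $\eps_D\le\min(\theta/8,d^{-n})$, and use Lemma~\ref{sizes}(iii).
\end{proof}

\section{Fragmentation}\label{fragmentation}

A ball in $\Omega_d$ may fill almost all of the cube. Nevertheless, the two families of subgroups $E(d)$ and $S(\eps)$ are cofinal in each other.

\begin{theorem}\label{fragment}
For every $\eps>0$ there is $d$ such that $E(d)\subseteq S(\eps)$.
\end{theorem}

We begin by fixing the constants. Choose a cube $Q_2\subset\Omega$ with $\size{Q_2}<\eps/4$, and put $\theta_2=\lambda(Q_2)/8$. Choose a cube $Q_1\subset\Omega\setminus Q_2$ with $\size{Q_1}<\theta_2/8$, and put $\theta_1=\lambda(Q_1)/8$. Take $d$ so large that $\eps_d<\theta_1/8$ and each $Q_i$ is a $(4\theta_i,d)$-reservoir.

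A \newword{sliced ball} is a ball $B$ with a PL homeomorphism onto a convex polytope and a nonconstant affine function $\xi$ on that polytope. We regard $\xi$ as a function on $B$, and write $B_t=\{x\in B:\xi(x)\le t\}$.

The next lemma removes one slice from the support of a map. A commutator reproduces the map on that slice, at the cost of an extra piece of support outside the cube, and a conjugation then brings that piece back inside.

\begin{lemma}\label{slice}
Let $B\subset\Omega_d$ be a sliced ball with $\min\xi=0$ and $\size{B_3}<\theta_1/8$. Suppose that $\Int B\setminus B_3$ contains a $(\theta_i,d)$-reservoir $R_i\subset Q_i$, for $i=1,2$. Then
$$
G(\Int B)\subseteq S(\eps)\cdot G(\Int B\setminus B_1).
$$
\end{lemma}
\begin{proof}
Gather $R_1$ into $\{2<\xi<3\}$ by a homeomorphism supported in $\Int B\setminus(B_2\cup R_2)$, and compose the chart with it. This does not change $B_1$ or $B_2$. Now $R_1\subset\Int B_3$, $R_2\cap B_3=\emptyset$, and $\size{B_3}<\theta_2$.

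Let $g\in G(\Int B)$. The set $gB_2\cap\Int B$ is movable in $\Int B$, has size less than $\theta_1/8$, and agrees with $B_2$ near $\partial B$. By Theorem~\ref{squeeze}, an element of $S(\Int B,\eps_d)\subseteq S(\eps)$ carries it into $\Int B_3$. We may therefore assume that
$$
gB_2\subseteq B_3.
$$
Take balls $B^-\subset\Int B^\circ\subset B^\circ\subset\Int B$, convex in the chart and very close to $B$, with $g$ supported in $B^-$. Put $B^\circ_t=B^\circ\cap B_t$. Then $gB^\circ_2\subseteq B^\circ_3$ and $gB_1\subseteq B_1\cup B^\circ_3$. The sets $B_1\cup B^\circ$ and $B_1\cup B^\circ_3$ are balls, since in the chart each is a union of two convex polytopes with a common interior point.

The translate $R_3=R_1+2\ebf_1$ is a $(\theta_1,d)$-reservoir outside the cube. There is a ball $F$, disjoint from $A_{\le d}$, such that:
\begin{itemize}
\item $F\cap(B_1\cup B^\circ)$ is an $(n-1)$-ball in $\partial F\cap\partial B^\circ\cap\{1<\xi<2\}$;
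\item $R_3\subset\Int F$ and $\size{F}<\theta_2/8$.
\end{itemize}
Indeed, start with a very small ball $F_0$ attached in this way, and take $F=\chi^{-1}F_0$, where $\chi$ gathers $R_3$ into $\Int F_0$ within the complement of $B_1\cup B^\circ\cup A_{\le d}$.

Apply Theorem~\ref{squeeze} to
$$
U=\Int(B^\circ_2\cup F),\qquad K=B^-\cap\{\xi<2\},\qquad W=U\setminus B_1,
$$
with the reservoir $R_3$. We get $\tau\in G(U)$ with $\tau B^-\cap B_1=\emptyset$. Put
$$
s=g\cdot(\tau g^{-1}\tau^{-1})=(g\tau g^{-1})\cdot\tau^{-1}.
$$
By the first expression, $s=g$ near $B_1$. By the second, $s$ is supported in $gU\cup U$, hence in the ball $B^\circ_3\cup F$, whose size is less than $\eps$.

Let $O$ be a bounded convex open set containing $B\cup F$. Apply Theorem~\ref{squeeze} once more, to
$$
U=O\setminus(B_1\cup B^\circ_3\cup A_{\le d}),\qquad K=F\cap U,\qquad W=\Int B\setminus(B_1\cup B^\circ_3),
$$
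with the reservoir $R_2$. We get a $\Zbb$-homeomorphism $\kappa$, trivial near $B_1\cup B^\circ_3$, with $\kappa(B^\circ_3\cup F)\subset\Int B$. Thus $s_1=\kappa s\kappa^{-1}$ lies in $S(\eps)\cap G(\Int B)$. Since $\kappa$ is trivial near $B_1\cup gB_1$, we still have $s_1=g$ near $B_1$. Hence $s_1^{-1}g\in G(\Int B\setminus B_1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fragment}]
Let $g$ be supported in a ball $B\subset\Omega_d$. After enlarging $B$ slightly and translating it by a small generic vector, we may assume that $g\in G(\Int B)$ and that $\partial B$ contains no rational points. By Lemma~\ref{reservoirs}(ii) there are $(\theta_i,d)$-reservoirs $R_i\subset Q_i\setminus(\partial B\cup A_{\le d})$.

We may assume that $R=R_1\cup R_2$ lies in $\Int B$. Indeed, let $B^-\subset\Int B$ be a ball containing the support of $g$ and the cubes of $R$ that lie in $B$. Gather the other cubes into $\Int B\setminus B^-$ by some $\chi$ supported in $\Omega_d\setminus B^-$, and replace $B$ by $\chi^{-1}B$.

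Slice $B$ so that $\xi$ attains its maximum at a single point. For $c$ just below the maximum, $T=\{\xi\ge c\}$ has size less than $\eps_d$. Gather $R$ into $\Int T$ within $\Int B$, and change the chart accordingly. Now $R\subset\Int T$ and $\size{T}<\eps$. These properties survive a small perturbation of $\xi$, so we may assume that $\xi$ is injective on the rational points of $B$.

Every level set of $\xi$ then has size at most $d^{-n}$. By Lemma~\ref{sizes}(i) and compactness, there is $\delta>0$ such that every slice of width $3\delta$ has size less than $\theta_1/8$, and $\xi>c+3\delta$ on $R$. Lemma~\ref{slice}, with $\xi$ renormalized, removes slices of width $\delta$ one after another. After finitely many steps we get $g\in S(\eps)\cdot G(\Int T)=S(\eps)$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
Let $N$ be the given subgroup, and put $N_0=N\cap G(\Omega)$. Choose $h\in N$ and a cube $Q_0\subset\Omega$ with $hQ_0\cap Q_0=\emptyset$. For $a,b\in G(\Int Q_0)$ we have $[a,b]=[[a,h],b]\in N_0$. By Lemma~\ref{reservoirs} and Theorem~\ref{squeeze}, applied in some $\Omega_{d_0}$, there is $\eps_0>0$ such that every ball $B\subset\Omega$ of size less than $\eps_0$ is carried into $\Int Q_0$ by an element of $G(\Omega)$. For all such balls, $G(\Int B)$ is abelian modulo $N_0$.

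Choose a cube $Q\subset\Omega$ with $\size{Q}<\eps_0/2$, and put $\theta=\lambda(Q)/8$. Take $D$ such that $Q$ is a $(4\theta,D)$-reservoir and $D^{1-n}\le\theta/8$. Let $\eps=D^{-n}$. By Theorem~\ref{fragment} it suffices to show that $S(\eps)$ is abelian modulo $N_0$. By Lemma~\ref{sizes}(iii) we need only consider two elements $a,b$ supported in balls $B_a,B_b\subset\Omega$ of size less than $\eps$.

There is a $(\theta,D)$-reservoir in $Q\setminus(B_a\cup B_b\cup A_{\le D})$. Join its cubes by polygonal arcs in $\Omega\setminus B_b$ containing no rational points, and call the resulting connected set $C$. The polyhedron $B_a\cup C$ has connected complement and size less than $\eps_0$, so it lies in the interior of a ball $B\subset\Omega$ of size less than $\eps_0$. Apply Theorem~\ref{squeeze} with $U=\Int B\setminus A_{\le D}$, $K=B_a$, and $W$ the component of $U\setminus B_b$ containing $C$. We get $\tau\in G(\Int B)$ with $\tau B_a\cap B_b=\emptyset$. Then $\tau a\tau^{-1}$ commutes with $b$, and is congruent to $a$ modulo $N_0$.
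\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Let $a,b\in\Gamma(d)$; congruences are modulo $E(d)$. Join $\partial\Omega$ to the points $p\in\Omega\cap A_{\le d}$ by disjoint polygonal arcs $T_p$, each meeting $\partial\Omega$ only at its initial point and containing no rational point except $p$. Let $T$ be their union. Every compact subset of $\Omega\setminus T$ lies in a ball contained in $\Omega\setminus T$. Hence two elements of $\Gamma(d)$ that agree near $T$ are congruent.

Choose small disjoint cubes $O_p\subset\Omega$ centered at the points $p$, each meeting $T$ only in a final straight segment of $T_p$, such that $a$ is trivial near them. Cut $T_p$ at an interior point of that segment into an initial arc $T^1_p$ and a final arc $T^2_p$, and put $T^1=\bigcup T^1_p$. We use Corollary~\ref{arcs} three times.

First, some $\tau\in E(d)$ carries $T^1\cap\Omega$ into an open collar of $\partial\Omega$ on which $b$ is the identity. Replacing $b$ by $\tau^{-1}b\tau\equiv b$, we may assume that $b$ is trivial near $T^1$.

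Second, treat the points $p$ one at a time. Let $U$ be the complement in $\Omega$ of $T^1$, of $p$, and of the arcs $bT^2_q$ with $q\ne p$. It is simply connected, because apart from $p$ we have deleted disjoint arcs attached to $\partial\Omega$ at one end. The arc $bT^2_p$, without its endpoints, is movable in $U$ with bulb $p$, and agrees with $T^2_p$ near its ends. So an element of $E(d)\cap G(U)$ carries it into $U\cap\Int O_p$. Multiplying $b$ on the left by these elements, we keep it trivial near $T^1$ and obtain $bT^2_p\subset\Int O_p$ for all $p$.

Third, let $U=\Omega\setminus\bigcup O_p$. Among the points of $U$ near which $b$ is trivial, let $W$ be the component containing a collar of $\partial\Omega$. It contains $T\cap U$. The set $a(T\cap U)$ is movable in $U$ with bulbs $O_p$, so some $\kappa\in E(d)\cap G(U)$ carries it into $W$. Put $b_1=\kappa^{-1}b\kappa\equiv b$. Then $b_1$ is trivial near $a(T\cap U)$, so that $ab=a=b_1a$ near $T\cap U$. Near $T\cap O_p$ we have $ab=b=b_1a$, because $b(T\cap O_p)\subset O_p$ and both $a$ and $\kappa$ are trivial near $O_p$. Therefore $ab\equiv b_1a\equiv ba$.
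\end{proof}

To deduce Corollary~\ref{csp} we have to understand germs. Let $p\in\Omega$ have denominator $e$, and let $\Gcal_p$ be the group of germs of orientation-preserving $\Zbb$-homeomorphisms fixing $p$. With $p$ as origin, $\Gcal_p$ is the group of homogeneous piecewise-linear homeomorphisms of $\Rbb^n$ whose pieces lie in $L_p=\{A\in\SL_n\Zbb:Ap-p\in\Zbb^n\}$. It acts faithfully on the sphere of rays.

\begin{lemma}\label{germs}
Every nontrivial normal subgroup $M$ of $\Gcal_p$ contains $\Gcal_p'$.
\end{lemma}
\begin{proof}
In any integer coordinates, the map $x\mapsto x+ke(\abs{x_1}+\dots+\abs{x_{n-1}})\ebf_n$ belongs to $\Gcal_p$. As $k\to\infty$, it contracts every closed set of rays missing $-\ebf_n$ towards $\ebf_n$. A product of two such maps carries any proper closed set of rays into any nonempty open set. Hence every proper closed set is moved off itself by an element of $M$. If $O_1,O_2$ are disjoint nonempty open sets, it follows that $M$ can move the complement of $O_1$ into $O_1$, and then into $O_2$. So two elements of $\Gcal_p$ commute modulo $M$ if each is the identity on some open cone.

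It remains to see that such elements generate $\Gcal_p$. Every germ agrees on an open cone with an element of $L_p$. For $n\ge3$, the kernel of $\SL_n\Zbb\to\SL_n(\Zbb/e\Zbb)$ is the normal closure of the $e$th power of an elementary matrix~\cite{BLS}, \cite{mennicke}. Taking $p=\ebf_1/e$, the quotient of $L_p$ by this kernel is generated by elementary matrices belonging to $L_p$. So $L_p$ is generated by transvections $x\mapsto x+\ell(x)u$. Each of them is the product of $x\mapsto x+(\ell(x)\lor0)u$ and $x\mapsto x+(\ell(x)\land0)u$, and these are the identity on half-spaces.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{csp}]
Let $H_p\subseteq\Gcal_p$ consist of the germs that are realized in $G(O)$ for every neighborhood $O$ of $p$. This is a normal subgroup, and it has an element of infinite order. Indeed, take shears along $\ebf_1$ and $\ebf_2$ whose functions equal $e(x_2-p_2)$ and $e(x_3-p_3)$ near $p$. By Lemma~\ref{patch} these functions can be chosen small and supported in thin columns through $p$. The commutator of the two shears is then supported near $p$, and its germ is a nontrivial transvection.

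We may assume that the given subgroup $N$ is normal in $G(\Omega)$, say of index $k$. The $k$th powers of the elements of $H_p$ generate a nontrivial normal subgroup of $\Gcal_p$. By Lemma~\ref{germs}, every element of $\Gcal_p'$ is thus the germ of an element of $N$ supported arbitrarily near $p$. Applying this at each point of $\Omega\cap A_{\le d}$, we get $\Delta(d)'\subseteq N\cdot\Gamma(d)$ for every $d$. By Theorem~\ref{main} we can choose $d$ with $\Gamma(d)''\subseteq N$, and then $\Delta(d)'''\subseteq N$.
\end{proof}

\end{document}
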